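# A linear vertex kernel for Cograph edge editing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that cograph edge editing has a kernel with $O(k)$ vertices. The best previous bound was $O(k^2\log k)$, due to Crespelle, Pellerin and Thomassé, who expected a quadratic bound to be within reach. Our kernel has a single reduction rule, which deletes a vertex without changing the minimum number of edits and does not depend on $k$. The rule is read off a relaxed cotree, in which the parts of the graph that we cannot solve are stored in bags. A kernel with $o(k)$ vertices would refute the Exponential Time Hypothesis, so the order of our bound is optimal under this hypothesis.

## 1. Introduction

An edge editing problem asks whether a graph can be brought into a fixed class by adding or deleting at most $k$ edges. Most such problems are NP-hard, and much work has gone into their *kernels*: polynomial-time algorithms that return an equivalent instance whose size is bounded in terms of $k$. We refer to [3] for a survey. For cluster graphs there is a kernel with $2k$ vertices [1], but the known bounds are larger for classes with a hierarchical structure. For trivially perfect graphs, Drange and Pilipczuk [5] obtained $O(k^7)$ vertices, and Dumas and Perez [6] later reached $O(k^2)$.

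This paper is about *cographs*, the graphs with no induced path $P_4$ on four vertices. Guillemot, Havet, Paul and Perez [7] gave a kernel with $O(k^3)$ vertices for cograph editing. Crespelle, Pellerin and Thomassé [4] improved it to $O(k^2\log k)$. They bound the number of edits across a large set that is almost a module, and then find a long path of the cotree that few edits cross. The second step costs the logarithm, whose removal is still listed as open in [10].

We obtain a linear kernel. Let $\operatorname{opt}(G)$ be the minimum number of edits that turn $G$ into a cograph. We compute in polynomial time an induced subgraph of $G$ that has the same optimum and at most $3\cdot10^6\operatorname{opt}(G)$ vertices (Theorem 13). The constant has not been optimized. The appendix shows that a sublinear kernel would contradict the Exponential Time Hypothesis (ETH). Our proof needs both additions and deletions of edges, and we make no claim about the deletion and completion problems.

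The proof has two parts. In Sections 3 and 4 we are given a cotree-like description of $G$ with few defects, which we call a *scaffold*. Each defect protects a bounded number of vertices, and any unprotected vertex can be deleted. The proof replaces part of an optimal solution by the scaffold, around vertices whose adjacencies are locally correct. This develops the module argument of [7] and the budget lemma of [4]. Unedited vertices are also central in [6].

In Sections 5 and 6 we compute a scaffold with $O(\operatorname{opt}(G))$ defects. A constant-factor approximate solution would provide one, but no such algorithm is known [10]. We use instead a greedy packing of small obstructions, in the spirit of the modulator of [5], followed by the metric labeling algorithm of Kleinberg and Tardos [9].

## 2. Notations

The input graph is $G$, with vertex set $V$. The *type* of a pair of vertices is $\oplus$ if it is an edge and $+$ otherwise. A pair *meets* a set if it has at least one end in it, and *leaves* the set if it has exactly one. For two graphs, $\Delta(G_1,G_2)$ is the set of pairs of common vertices on which they disagree. A *module* is a set of vertices that all have the same neighbors outside the set. These neighbors form its *neighborhood*.

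Every cograph has a *cotree* [2]. This is a rooted tree whose leaves are the vertices and whose other nodes are labelled $+$ or $\oplus$, so that the type of a pair is the label of its lowest common ancestor (lca). We write $L(p)$ for the set of leaves below a node $p$. A cotree can be taken *binary*, or *canonical*, in which case labels alternate along each branch. We use the following standard facts.

- Cographs are closed under complementation, under taking induced subgraphs, and under *substitution*, which replaces a vertex by a cograph whose vertices all inherit its neighbors.
- A nonempty module of a cograph is either a set $L(p)$ or a union of children of one node of the canonical cotree. So if two modules *overlap* (they intersect and neither contains the other), each is a union of at least two, but not all, children of the same node.

Complementing all graphs and exchanging $+$ with $\oplus$ preserves every notion below. This is what we mean by "by symmetry".

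## 3. The reduction rule

A *scaffold* of $G$ consists of a graph $G'$ on $V$ and a rooted tree $\mathcal T$. Each node $p$ carries a module $V_p$ of $G'$, and the root carries $V$. There are three kinds of nodes.

- A *leaf* carries a single vertex, which is called *free*.
- A *binary node* $p$ has a label $+$ or $\oplus$ and two children whose sets partition $V_p$. In $G'$, the type of every pair between these two sets is the label of $p$.
- A *bag node* $p$ has one child $p'$, and a nonempty *bag* $B_p=V_p\setminus V_{p'}$. Nothing is required of $G'[B_p]$.

We also require that no pair of $S=\Delta(G,G')$ contains a free vertex. Put $\sigma(x)=0$ if $x$ is free. Otherwise let $\sigma(x)$ be one plus the number of pairs of $S$ containing $x$. We extend $\sigma$ additively to sets and call $\sigma(V)$ the *weight* of the scaffold.

Fix $c=33$. A node $p$ is *dense* if $|V_p|\le c\,\sigma(V_p)$, and *sparse* otherwise. An *atom* is a dense node with no dense proper ancestor. From now on we discard the proper descendants of atoms. The leaves of the remaining tree are atoms and free vertices, and its other nodes are called *inner*. Every node that is not an atom is sparse.

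At each inner binary node we choose a child with a largest set and call it *heavy*. The other child is *light*. The child of an inner bag node is heavy. The *heavy path from $p$* starts at $p$ and follows heavy children down to a leaf.

The protected vertices are chosen by moving tokens in three rounds. For an inner node $p$, let
$$m_1(p)=c\,\sigma(B_p)+c\sum_{s\text{ an atom, child of }p}\sigma(V_s),$$
with $B_p=\varnothing$ if $p$ is binary. Let $m_1(p)=0$ at leaves. The sum of $m_1$ over the subtree of an inner node $p$ is then $c\,\sigma(V_p)$.

At the start of round $i\in\{1,2,3\}$, each child $s$ of a binary node has $|V_s|$ empty places. For each type $\lambda$, every node $p$ releases $m_i(p)$ rising and $m_i(p)$ falling $\lambda$-tokens. They move one at a time, in any order.

- A *rising* $\lambda$-token walks from $p$ to the root. When it enters a node labelled $\lambda$ from one child and the other child has an empty place, it takes that place and stops.
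- A *falling* $\lambda$-token walks along the heavy path from $p$, including $p$. When it is at a node labelled $\lambda$ whose light child has an empty place, it takes that place and stops.

Tokens that find no place are lost. Let $h_i(s)$ be the number of places of $s$ taken in round $i$, and call $s$ *$i$-saturated* if $h_i(s)=|V_s|$. The next round uses
$$m_{i+1}(p)=m_i(p)+h_i(\bar p),$$
where $\bar p$ is the sibling of $p$. The last term is $0$ if $p$ has no sibling.

**Reduction rule.** *Delete a free vertex $v$ that lies in no set $V_s$ for which $s$ is an atom or is saturated in one of the three rounds.*

**Lemma 1.** *If $|V|>125c\,\sigma(V)$, the rule applies.*

*Proof.* The root is sparse. Atoms and bags together contain at most $c\,\sigma(V)$ vertices. Let $M_i=\sum_p m_i(p)$. Then $M_1=c\,\sigma(V)$, round $i$ has $4M_i$ tokens, and $M_{i+1}\le5M_i$. So the saturated nodes contain at most $4(1+5+25)c\,\sigma(V)=124c\,\sigma(V)$ vertices in total. ∎

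## 4. Safeness of the rule: anchors and exchanges

**Theorem 2.** *If the rule deletes $v$, then $\operatorname{opt}(G-v)=\operatorname{opt}(G)$.*

Since cographs are hereditary, $\operatorname{opt}(G-v)\le\operatorname{opt}(G)$. Throughout this section we assume for a contradiction that the inequality is strict. Let $H$ be a cograph on $V-v$ closest to $G-v$, and let $F=\Delta(H,G')$.

The *cost* of a cograph $H'$ on $V-v$ or on $V$ is $|\Delta(H',G)|$. It is at least the cost of $H$, and strictly larger if $H'$ contains $v$. Call $H'$ *$Z$-local* if every pair of $\Delta(H,H')$ meets $Z$ and $H'$ agrees with $G'$ on its pairs containing $v$, if any. At most $\sigma(Z)$ pairs of $S$ meet $Z$, and none contains $v$. So a $Z$-local cograph satisfies
$$\operatorname{cost}(H')-\operatorname{cost}(H)\le|\Delta(H',G')|-|F|+2\sigma(Z).\tag{1}$$

An *anchor* of a node $p$ is a vertex of $V_p-v$ that belongs to no pair of $F$ leaving $V_p$. A node is *anchored* if it has an anchor. An anchor of $p$ is an anchor of all ancestors of $p$. The root is anchored and the leaf $v$ is not. A node is *loose* if it is not anchored but its parent is. An inner binary node is *pinned* if both its children are anchored.

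A *region* is a set $R$ of anchored inner nodes that forms a subtree, and in which every bag node has an anchored child. Its *frontier* $\partial R$ consists of the nodes outside $R$ whose parent is in $R$. Its *blocks* are the sets $V_s$ for $s\in\partial R$ and the bags of the nodes of $R$. They partition $V_r$, where $r$ is the top node of $R$.

**Lemma 3.** *For every region $R$ with top $r$ there is a cograph $H_R$, on $V$ if the leaf $v$ is in $\partial R$ and on $V-v$ otherwise, with the following property. It agrees with $H$ on the pairs of $V-v$ that lie inside a block or do not meet $V_r$, and with $G'$ on all other pairs.*

*Proof.* We build a cograph for each node, from the frontier upwards. For $s\in\partial R$ take $H[V_s-v]$, or the single vertex $v$ if $V_s=\{v\}$. At a binary node, combine the two cographs according to the label. At a bag node $p$, let $x$ be an anchor of its child, and substitute the cograph of the child for $x$ in $H[B_p\cup\{x\}]$. Finally, let $x$ be an anchor of $r$, and substitute the cograph of $r$ for $x$ in the subgraph of $H$ induced by $x$ and the vertices outside $V_r$. The pairs created by each substitution agree with $G'$, because $x$ is an anchor and the set it represents is a module of $G'$. ∎

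**Lemma 4.** *Let $\mathcal L$ be a set of loose nodes, let $\ell=\sum_{s\in\mathcal L}|V_s|$, and let $\Phi$ be the set of pairs of $F$ that leave some $V_s$ with $s\in\mathcal L$. Let $H'$ be a $Z$-local cograph that contains $v$ exactly when the leaf $v$ is in $\mathcal L$. If $|\Delta(H',G')|\le|F|-|\Phi|$, then $\ell\le8\sigma(Z)$.*

*In particular, $\ell\le 8\sigma(Z)$ if $\mathcal L$ is the set of loose nodes of $\partial R$ and $H_R$ is $Z$-local.*

*Proof.* The sets $V_s$ are disjoint, and each of their vertices other than $v$ is in a pair of $\Phi$. By (1), $|\Phi|\le2\sigma(Z)$. If none of the sets contains $v$, then $\ell\le2|\Phi|$. If $v$ lies in one of size at least two, then $\ell\le2(\ell-1)\le4|\Phi|$. If $\{v\}$ is one of the sets, then $H'$ costs strictly more than $H$. In that case $|\Phi|+1\le2\sigma(Z)$, while $\ell\le2|\Phi|+1$. The last statement follows from $\Delta(H_R,G')\subseteq F\setminus\Phi$. ∎

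**Lemma 5.** *The heavy child of an anchored inner node $p$ is anchored.*

*Proof.* Suppose that the heavy child $p'$ is loose. If $p$ is binary, Lemma 4 with $R=\{p\}$ and $Z=V_p$ gives $|V_p|/2\le8\sigma(V_p)$. This is impossible since $p$ is sparse.

Let $p$ be a bag node, and write $\sigma_p=\sigma(V_p)\ge|B_p|\ge1$. Since $p$ is sparse, $|V_{p'}|-1-|B_p|\ge31\sigma_p$. Choose $x\in V_{p'}-v$ in the smallest number $d\ge1$ of pairs of $F$ leaving $V_{p'}$. Let $D=\{y\in B_p:xy\in F\}$.

Start from $H[(B_p\setminus D)\cup\{x\}]$ and add the vertices of $D$ one by one. A vertex is added as a universal vertex if it is adjacent to $x$ in $G'$, and as an isolated vertex otherwise. Substitute $H[V_{p'}-v]$ for $x$, and attach the result to the rest of $H$ through an anchor of $p$, as in Lemma 3.

We obtain a $V_p$-local cograph $H'$ in which the pairs leaving $V_{p'}$ or $V_p$ agree with $G'$. At most $d|B_p|$ other pairs have changed. Hence
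$$|\Delta(H',G')|-|F|\le d|B_p|-d(|V_{p'}|-1)\le-31\sigma_p .$$
By (1), $H'$ is cheaper than $H$, a contradiction. ∎

Lemma 5 has three consequences. The condition on bag nodes in the definition of a region always holds. Every loose node is a light child. A descending path of anchored nodes can move to a light child only at a pinned node.

**Lemma 6.** *A pair $xy$ of $V-v$ is not in $F$ in either of the following cases.*

*(a) There are pinned nodes $z_1,z_2,z_3$ with alternating labels, each a proper descendant of the next, such that $x\in V_{z_1}$ and $y$ is outside the child of $z_3$ containing $x$.*

*(b) There are pinned nodes $z_1,z_2$ with disjoint sets such that $x\in V_{z_1}$, $y\in V_{z_2}$, and both labels differ from the type of $xy$ in $G'$.*

*Proof.* By symmetry, suppose that $xy$ is an edge of $H$ and not of $G'$.

(a) If $z_3$ is labelled $+$, put $(z,z')=(z_1,z_2)$. Otherwise $y\notin V_{z_3}$, and we put $(z,z')=(z_2,z_3)$. In both cases $z$ is labelled $+$, $z'$ is labelled $\oplus$, and $y\notin V_{z'}$. Let $b$ and $b'$ be anchors of the children of $z$ and $z'$ that do not contain $x$. On $\{x,y,b,b'\}$, the graphs $H$ and $G'$ differ only on $xy$. So $y\,x\,b'\,b$ is an induced $P_4$ of $H$.

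(b) Let $b_i$ be an anchor of the child of $z_i$ that contains neither $x$ nor $y$. Then $b_1\,x\,y\,b_2$ is an induced $P_4$ of $H$. ∎

The next lemma is the role of the first two rounds. It restricts where an unsaturated loose node can occur.

**Lemma 7.** *Let $u$ be a node whose light child is loose and not $2$-saturated. Then $u$ has a pinned proper ancestor, and the heavy path from $u$ contains a pinned node. The nearest pinned node in each of these two directions has the same label as $u$.*

*Proof.* By symmetry $u$ is labelled $+$. Suppose that the conclusion fails.

*The region.* Let $t$ be the lowest pinned proper ancestor of $u$ that is labelled $+$ or whose child not containing $u$ is not $1$-saturated. Let $r$ be the child of $t$ towards $u$, or the root if there is no such $t$. Let $\pi$ be the path from $r$ to $u$. Every pinned node of $\pi$ is labelled $\oplus$, and its child off $\pi$ is $1$-saturated.

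The path $\pi$ follows heavy children. Indeed, suppose that it moves from $z$ to the light child $z'$, so that $z$ is pinned. In round 1, the heavy child of $z$ can only receive rising tokens of one type from the subtree of $z'$. There are $c\,\sigma(V_{z'})<|V_{z'}|$ of these, too few to saturate it.

We define *stop nodes* among the proper descendants of $u$.

- *Case A: $t$ is labelled $+$ or does not exist.* They are the highest pinned $+$ nodes.
- *Case B: $t$ is labelled $\oplus$.* They are the highest pinned $\oplus$ nodes $s$ such that a pinned $+$ node lies between $u$ and $s$.

Let $R$ consist of $\pi$ and all anchored inner descendants of $u$ that are neither stop nodes nor below one. Let $Z$ be $V_r$ minus the sets of the stop nodes.

*The cograph $H_R$ is $Z$-local.* We must show that no pair of $F$ joins a stop node $s$ to $V\setminus V_r$ or to another stop node $s'$.

For $V\setminus V_r$ we may assume that $t$ exists. By Lemma 6(a), it suffices to find a pinned node between $s$ and $t$ with the opposite label. In Case B this holds by definition. In Case A, since the conclusion fails, either $\pi$ contains a pinned $\oplus$ node, or the first pinned node on the heavy path from $u$ is labelled $\oplus$. (That node exists and lies on the path from $u$ to $s$, by Lemma 5.)

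For $s'$, the lca $z$ of $s$ and $s'$ is a pinned node of $R$ below $u$. Lemma 6(b) applies unless we are in Case B and $z$ is labelled $\oplus$. In that situation $z$ is not a stop node, so no pinned $+$ node lies between $u$ and $z$. One therefore lies between $z$ and $s$, and Lemma 6(a) applies.

Let $\ell\ge1$ be the total size of the loose nodes of $\partial R$. Lemma 4 gives $\ell\le8\sigma(Z)$.

*Counting tokens.* Let $R_0\supseteq\pi$ be the set of nodes of $R$ with no pinned $+$ proper ancestor in $R$. Put
$$a_0=\sum_{p\in R_0}m_1(p),\qquad a_1=\sum_{p\in R\setminus R_0}m_1(p),\qquad b=\sum_{p\in R_0}h_1(\bar p).$$

In round 2, consider the falling $+$-tokens released on $\pi$ and the rising $+$-tokens released in $R_0\setminus\pi$. They all walk towards $u$. None gets past $u$, since its light child is not $2$-saturated. The $+$ nodes where they can stop are in $R$ and are not pinned, so these tokens end in loose nodes of $\partial R$. Hence
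$$a_0+b=\sum_{p\in R_0}m_2(p)\le\ell .$$

In Case A we have $R=R_0$ and $a_1=0$. In Case B, consider a rising $\oplus$-token of round 1 released in $R\setminus R_0$. It stops at the latest when entering $t$, so it takes a place in $\bar p$ for some $p\in R$. If $p\in R_0$, it is counted by $b$. Otherwise the parent of $p$ is a $\oplus$ node of $R$ below a pinned $+$ node of $R$. This parent is not a stop node, so it is not pinned, and $\bar p$ is a loose node of $\partial R$. In both cases $a_1\le\ell+b$.

Finally we bound $c\,\sigma(Z)$ block by block. Bags and atoms contribute $a_0+a_1$. Sparse loose nodes contribute at most $\ell$. The sparse light children $s$ of pinned nodes of $\pi$ satisfy $c\,\sigma(V_s)<|V_s|=h_1(s)$, so they contribute at most $b$. The remaining blocks in $Z$ are free vertices. Therefore
$$33\,\sigma(Z)\le a_0+a_1+\ell+b\le2\ell+2(a_0+b)\le4\ell\le32\,\sigma(Z).$$
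This forces $\sigma(Z)=\ell=0$, a contradiction. ∎

*Proof of Theorem 2.* Let $u$ be the lowest anchored ancestor of the leaf $v$. Its child containing $v$ is loose, hence light, and is never saturated. By symmetry $u$ is labelled $+$. By Lemma 7, the nearest pinned ancestor $t$ of $u$ and the first pinned node $s$ on the heavy path from $u$ are both labelled $+$.

Let $R$ be the path of nodes strictly between $t$ and $s$, and let $r$ be its top. This path follows heavy children, and all light children of its nodes are loose. Let $\mathcal L$ be the set of light children of the $+$ nodes of $R$, and let $\ell\ge1$ be their total size. Put $Z=V_r\setminus V_s$.

*Counting tokens.* The nearest pinned ancestor of a $\oplus$ node of $R$ is $t$. By Lemma 7, its light child is therefore $2$-saturated. In round 3, the falling $+$-tokens released in $R$ at or above $u$ all end in $\mathcal L$. So do the rising $+$-tokens released in $R\cup\{s\}$ below $u$. Bounding bags and atoms by $m_1$ and sparse light children by their size, we get
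$$c\,\sigma(Z)\le\sum_{p\in R}m_1(p)+\sum_{p\in R\cup\{s\}}h_2(\bar p)+\ell\le\sum_{p\in R\cup\{s\}}m_3(p)+\ell\le2\ell .$$
It remains to prove $\ell\le8\sigma(Z)$, which again forces $\ell=0$.

*The exchange.* Let $W$ be the set of vertices of $Z$ adjacent to $V_s$ in $G'$, and let $Y=Z\setminus W$. The sets of the nodes of $\mathcal L$ lie in $Y$, so $v\in Y$. Let $N$ be the neighborhood of $V_t$ in $G'$. In $G'$, the neighbors outside $Z$ of a vertex of $Y$ form $N$, and those of a vertex of $W$ form $N\cup V_s$.

Let $a,a'$ be anchors of the two children of $s$, and let $b$ be an anchor of the sibling of $r$. In $H$, the vertex $a$ is adjacent to neither $a'$ nor $b$. By the definition of anchors, the common neighbors in $H$ of $a$ and $a'$ form $N\cup W$, and those of $a$ and $b$ form $N$.

Take a binary cotree of $H$. The *branch* at an ancestor of $a$ is the leaf set of its child not containing $a$. Then $N\cup W$ is the union of the branches at the $\oplus$ nodes above $\operatorname{lca}(a,a')$. Likewise $N$ is the union of those above $\operatorname{lca}(a,b)$.

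If $W=\varnothing$, put $M=L(\operatorname{lca}(a,b))\setminus Z$. Otherwise choose $w\in W$ in the fewest pairs of $F$ leaving $Z$. The node $\operatorname{lca}(a,w)$ is labelled $\oplus$, lies above $\operatorname{lca}(a,a')$ and lies below $\operatorname{lca}(a,b)$. In this case let $M$ be the leaf set of its child containing $a$, minus $Z$. In both cases $M$ is a module of $H[V\setminus Z]$ with neighborhood $N$. In the second case, the neighbors of $w$ outside $Z$ in $H$ form $M\cup N$.

Let $C$ be the subgraph of $H_R$ induced by $a$ and its vertices in $Z$. The neighborhood of $a$ in $C$ is $W$. Substitute $H[M]$ for $a$ in $C$, and put the resulting cograph in place of the module $M$ of $H[V\setminus Z]$. This gives a $Z$-local cograph $H'$ with the following properties.

- Inside $Z$ it agrees with $H_R$.
- Between $Y$ and $V\setminus Z$ it agrees with $G'$.
- Every vertex of $W$ has the neighbors outside $Z$ that $w$ has in $H$.

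By the choice of $w$, the number of disagreements with $G'$ between $W$ and $V\setminus Z$ has not increased. No new disagreement appears elsewhere. Every pair leaving a node of $\mathcal L$ has an end in $Y$ and now agrees with $G'$. So Lemma 4 applies and gives $\ell\le8\sigma(Z)$. ∎

## 5. The combinatorial lemma

To build a scaffold, we will split a graph close to a cograph into parts that expand. The procedure is the usual one of cutting until no cheap cut remains. The closeness to a cograph pays for the cuts with no logarithmic loss.

**Lemma 8.** *Let $\Gamma$ be a graph and $J$ a cograph on the same vertex set, and let $D=\Delta(\Gamma,J)$. The vertex set has a partition such that:*

- *at most $15|D|$ edges of $\Gamma$ join different parts;*
- *for every part $K$ and every $N\subseteq K$ with $|N|\le|K|/2$, at least $|N|/2$ vertices of $K\setminus N$ are at distance at most $2$ from $N$ in $\Gamma[K]$.*

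*Proof.* Start with a single part. Split a part into two nonempty sets whenever the number of edges of $\Gamma$ between them is at most $15$ times the number of pairs of $D$ between them. The final partition has the first property.

Fix a final part $K$ and work inside it. For every nonempty $A\subsetneq K$, the stopping condition implies
$$\#\{\text{pairs of }D\text{ leaving }A\}<\tfrac1{14}\,\#\{\text{edges of }J\text{ leaving }A\}.\tag{2}$$
Take a binary cotree of $J[K]$ and identify its nodes with their leaf sets. Write $N_J(A)$ for the neighborhood of a node $A$ in $J[K]$. Call a node *full* if more than half of its vertices are in $N$. The root is not full, and the maximal full nodes cover $N$.

Let $A$ be a maximal full node and let $h=|N_J(A)|$, which is positive by (2). Fewer than $|A|h/14$ pairs of $D$ leave $A$, so some $b\in A\cap N$ is in fewer than $h/7$ of them. Thus $b$ is adjacent in $\Gamma$ to all but fewer than $h/7$ vertices of $N_J(A)$. Among these neighbors choose $a$ so that the lca $A'$ of $a$ and $A$ is highest.

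The set $N_J(A')\subseteq N_J(A)$ contains no $\Gamma$-neighbor of $b$, so $|N_J(A')|<h/7$. Since $N_J(A)\subseteq A'\cup N_J(A')$, we get $h/7<|A'|/6$.

The node $A'$ is labelled $\oplus$, with children $A_1\supseteq A$ and $A_2\ni a$. In $\Gamma$, the vertex $b$ misses fewer than $|A'|/6$ vertices of $A_2$. The degree of $a$ in $J[K]$ is less than $7|A'|/6$. By (2) for $\{a\}$, the vertex $a$ misses fewer than $|A'|/12$ vertices of $A_1$ in $\Gamma$. Hence at least three quarters of $A'$ is within distance $2$ of $b$.

As $A'$ is not full, at least $|A'|/4\ge|A'\cap N|/2$ vertices of $A'\setminus N$ are within distance $2$ of $N$. The inclusion-maximal sets $A'$ obtained in this way are disjoint and cover $N$. Summing over them finishes the proof. ∎

## 6. The linear kernel

We now compute a scaffold of small weight. Let $S^*$ be a minimum set of edits of $G$, which is used only in the analysis.

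Start with an empty set $P$ of pairs. While some set of at most five vertices cannot be made into a cograph by editing only pairs of $P$, add all its pairs to $P$. Each step adds a new pair of $S^*$, so there are at most $\operatorname{opt}(G)$ steps. Let $X$ be the set of ends of pairs of $P$, and let $U=V\setminus X$. Then $|P|\le10\operatorname{opt}(G)$, $|X|\le5\operatorname{opt}(G)$, and

$(\star)$ *every set of at most five vertices can be made into a cograph by editing only pairs of $P$.*

Assume that $U\ne\varnothing$. By $(\star)$, the graphs $G[U]$ and $G[U\cup\{x\}]$ for $x\in X$ are cographs. A nonempty module $A$ of $G[U]$ is a *slot of type $\tau$* for $x\in X$ if all pairs between $x$ and $A$ have type $\tau$, and $x$ has the same neighbors as $A$ in $U\setminus A$.

**Lemma 9.** *One can compute a binary cotree $T$ of $G[U]$ and, for each $x\in X$, a type $\tau(x)$ and a node $p$ such that $L(p)$ is a slot of type $\tau(x)$ for $x$.*

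*Proof.* In a binary cotree of $G[U\cup\{x\}]$, let $A_x$ be the leaf set of the sibling of $x$, and let $\tau(x)$ be the label of their parent. This is a slot. Suppose that $A_x$ is a union of at least two, but not all, children of a node $z$ labelled $\tau(x)$ in the canonical cotree of $G[U]$. Then $L(z)$ is also a slot, and we replace $A_x$ by it.

Suppose that $A_x$ and $A_y$ overlap. They are unions of children of one node, labelled $+$ by symmetry, so $\tau(x)=\tau(y)=\oplus$. Take $b_1\in A_x\setminus A_y$, $b_2\in A_x\cap A_y$ and $b_3\in A_y\setminus A_x$. If $xy$ is made an edge, $b_1\,x\,y\,b_3$ is an induced $P_4$. Otherwise $b_1\,x\,b_2\,y$ is one. This contradicts $(\star)$.

So no two sets $A_x$ overlap, and the canonical cotree can be refined into a binary cotree in which all of them are nodes. ∎

Call an edge of $T$ a *$\tau$-edge* if its upper end is labelled $\tau$. Let $I(x)$ be the set of nodes reachable by $\tau(x)$-edges from the node given by Lemma 9. Moving along a $\tau$-edge preserves slots of type $\tau$, so every node of $I(x)$ gives a slot for $x$.

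Any choice of nodes $f(x)\in I(x)$ for $x\in X$ defines a scaffold. Above each node $p$ with $f^{-1}(p)\neq\varnothing$, insert a bag node with bag $f^{-1}(p)$. The graph $G'$ is defined as follows.

- Pairs inside a bag keep their type in $G$.
- A pair between a vertex $x$ of a bag and a vertex below that bag has type $\tau(x)$.
- Every other pair has the label of the binary node at which its ends separate.

By the definition of slots, $G'$ agrees with $G$ on all pairs meeting $U$. The weight of this scaffold is $2|S|+|X|$, where $S=\Delta(G,G')$. It remains to choose $f$ well.

A *class* is a maximal subset of $X$ on which $\tau$ and $I$ are constant. Two vertices $x,y$ are *linked* if $\tau(x)\ne\tau(y)$ and $I(x)\cap I(y)\ne\varnothing$. This intersection is then a single node, because no edge of $T$ has both types. If $x$ and $y$ are neither linked nor in the same class, then $I(x)\cap I(y)=\varnothing$.

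Let $Q$ be a class of type $+$, with node set $I$. Let $W_Q$ be the set of vertices linked to the vertices of $Q$. For $y\in W_Q$, let $z_y$ be the common node of $I$ and $I(y)$. For $x\in Q$, a node $p\in I\setminus\{z_y\}$ *conflicts* with $xy$ if either

- $xy$ is an edge of $G$ and $p$ is not below $z_y$, or
- $xy$ is not an edge of $G$ and $p$ is below $z_y$.

The node $z_y$ itself never conflicts with $xy$. The *price* of $f$ on $Q$ is the number of pairs $xy$, with $x\in Q$ and $y\in W_Q$, such that $f(x)$ conflicts with $xy$, plus the number of edges $xx'$ of $G[Q]$ with $f(x)\ne f(x')$. For classes of type $\oplus$ we use the symmetric definitions.

Partition $P$ into the set $P_1$ of pairs inside a class, the set $P_2$ of linked pairs, and the rest $P_3$.

**Lemma 10.** *For every $f$, the size of $S$ is at most $|P_3|$ plus the sum of the prices of $f$ on all classes.*

*Proof.* Let $xy\in S$, so that $x,y\in X$ and $f(x)\ne f(y)$.

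If $x$ and $y$ are in the same class, their type in $G'$ is the type of the class. So $xy$ is counted in its price.

Suppose that they are linked, with common node $z$. We may assume that $f(x)\ne z$ and, by symmetry, that $\tau(x)=+$. If $f(x)$ is below $z$, then $z$ is labelled $+$, so $f(y)$ is not strictly below $z$. The path from $z$ to $f(y)$ consists of $\oplus$-edges, and so $xy$ is an edge of $G'$. If $f(x)$ is not below $z$, the edge above $z$ is a $+$-edge, so $f(y)$ is at or below $z$. The path from $z$ to $f(x)$ consists of $+$-edges, and so $xy$ is not an edge of $G'$. In both cases $f(x)$ conflicts with $xy$.

Finally suppose that $I(x)\cap I(y)=\varnothing$. Every choice of nodes $p\in I(x)$ and $p'\in I(y)$ gives a type for $xy$ that makes $G[U\cup\{x,y\}]$ a cograph. Take $p$ and $p'$ as close as possible in $T$. We show that the opposite type creates an induced $P_4$ on $x$, $y$ and two vertices of $U$.

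- *One node is above the other.* Say $p$ is above $p'$ and $\tau(x)=+$, so the type given to $xy$ is $+$. By closeness, $p$ is labelled $\oplus$. Its child towards $p'$ has a leaf $b$ not adjacent to $y$. Indeed, if $\tau(y)=+$, take $b\in L(p')$. Otherwise the parent of $p'$ is labelled $+$ by closeness, hence is not $p$, and we take $b$ under the sibling of $p'$. Let $b'$ be a leaf under the other child of $p$. Making $xy$ an edge creates the induced path $x\,y\,b'\,b$.
- *Neither is above the other.* Say their lca is labelled $+$. Its child towards $p$ has a leaf $b$ adjacent to $x$. Indeed, if $\tau(x)=\oplus$, take $b\in L(p)$. Otherwise the parent of $p$ is labelled $\oplus$ by closeness, and we take $b$ under the sibling of $p$. Likewise the other child has a leaf $b'$ adjacent to $y$. Making $xy$ an edge creates the induced path $b\,x\,y\,b'$.

So only one type for $xy$ gives a cograph on $U\cup\{x,y\}$, and $G'$ has that type whatever $f$ is. Since $G$ has the other type, $(\star)$ gives $xy\in P_3$. ∎

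**Lemma 11.** *The minimum prices of the classes sum to at most $16|P_1|+12|P_2|+15\operatorname{opt}(G)$.*

*Proof.* By symmetry, consider a class $Q$ of type $+$ with node set $I$.

*Claim. Each $x\in Q$ has a node $g(x)\in I$ that conflicts with no pair $xy\notin P$.*

If $x$ has no edge outside $P$ to $W_Q$, take the top of $I$. Otherwise choose such an edge $xy$ with $z_y$ deepest, and put $g(x)=z_y$. Suppose that $z_y$ conflicts with $xy'\notin P$, and let $b\in L(z_y)$.

If $xy'$ is an edge, neither of $z_y$ and $z_{y'}$ is above the other, and their lca is labelled $+$. Take $b'\in L(z_{y'})$. According as $yy'$ is made an edge or not, $b\,y\,y'\,b'$ or $b\,y\,x\,y'$ is an induced $P_4$.

If $xy'$ is not an edge, $z_{y'}$ is a proper ancestor of $z_y$ labelled $+$. Take $b'$ under its child not containing $b$. Now $x\,y\,y'\,b'$ or $y\,b\,y'\,b'$ is an induced $P_4$.

Among these five vertices only $yy'$ can be in $P$. This contradicts $(\star)$ and proves the claim.

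Let $\Gamma$ be $G[Q]$ without the edges of $P$. Apply Lemma 8 to $\Gamma$ and to the cograph obtained from $G[Q]$ by the edits of $S^*$. If $Q$ contains $p_Q$ pairs of $P$ and $s_Q$ pairs of $S^*$, at most $16p_Q+15s_Q$ edges of $G$ join different parts. In each part $K$, choose $x_K$ uniformly at random and put $f(x)=g(x_K)$ for all $x\in K$.

Fix $K$ and $y\in W_Q$. Let $n_y$ be the number of $x\in K$ with $xy\in P$. Split the other vertices of $K$ into the set $N$ of neighbors of $y$ and the set $N'$ of non-neighbors.

No path of $\Gamma$ with at most two edges joins $N$ to $N'$. To see this, take such a path and a vertex $b\in L(z_y)$, which is adjacent to $y$ and to no vertex of $Q$. After any edits within $P$, the path has an edge $qq'$ with $q$ adjacent to $y$ and $q'$ not adjacent to $y$. Then $b\,y\,q\,q'$ is an induced $P_4$, contradicting $(\star)$. Applying Lemma 8 to the smaller of $N$ and $N'$ now gives $\min(|N|,|N'|)\le2n_y$.

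By the claim, $g(x_K)$ can conflict with $xy$ only if $xy\in P$, or $x_Ky\in P$, or one of $x,x_K$ is in $N$ and the other in $N'$. The expected number of such $x\in K$ is at most
$$2n_y+\frac{2|N||N'|}{|K|}\le6n_y .$$
Sum over all $K$, $y$ and $Q$. Each pair of $P_2$ is counted for two classes, which gives the stated bound. ∎

Minimizing the price on a class is an instance of *uniform metric labeling*. In that problem each vertex of a graph receives a label and pays a given nonnegative cost depending on the vertex and the label. Each edge whose ends get different labels pays $1$. Kleinberg and Tardos [9] give a polynomial-time $2$-approximation.

**Proposition 12.** *In polynomial time one can either certify that $|V|\le5\operatorname{opt}(G)$ or compute a scaffold of weight at most $705\operatorname{opt}(G)$.*

*Proof.* If $U=\varnothing$, the first outcome holds. Otherwise choose $f$ on each class with the algorithm of [9]. By Lemmas 10 and 11,
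$$|S|\le32|P|+30\operatorname{opt}(G)\le350\operatorname{opt}(G).$$
The weight is $2|S|+|X|\le705\operatorname{opt}(G)$. ∎

**Theorem 13.** *Given a graph $G$, one can compute in polynomial time an induced subgraph $G_0$ with $\operatorname{opt}(G_0)=\operatorname{opt}(G)$ and at most $3\cdot10^6\operatorname{opt}(G)$ vertices.*

*Proof.* Apply Proposition 12. If it returns a scaffold and $|V|>125c\,\sigma(V)=4125\,\sigma(V)$, delete a vertex by Lemma 1 and start again. The number of tokens is polynomial, so each step takes polynomial time. By Theorem 2 the optimum never changes. When the process stops, at most $4125\cdot705\operatorname{opt}(G)\le3\cdot10^6\operatorname{opt}(G)$ vertices remain. ∎

**Corollary 14.** *Cograph editing has a kernel with $O(k)$ vertices.*

*Proof.* On input $(G,k)$, return $(G_0,k)$ if $G_0$ has at most $3\cdot10^6k$ vertices. Otherwise $\operatorname{opt}(G)>k$, and we return the negative instance $(P_4,0)$. ∎

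## Appendix. A linear number of vertices is necessary

The argument below rests on a running-time lower bound of a familiar kind (compare [5]). We include a proof for completeness and claim no novelty for it.

**Proposition 15.** *Unless ETH fails, cograph editing has no kernel with $o(k)$ vertices.*

*Proof.* Cograph editing can be solved in time $O(3^nn)$ on $n$ vertices [11]. Such a kernel would therefore solve it in time $2^{o(k)}n^{O(1)}$.

By the sparsification lemma [8] and the textbook reduction from 3-SAT, there is a constant $d\ge3$ for which ETH rules out computing the domination number $\gamma$ in time $2^{o(n)}$ on graphs of maximum degree at most $d$. Subdividing an edge three times increases $\gamma$ by exactly one. At a linear cost in size, we may thus assume that the girth exceeds $4d$. We show that such a graph $G$, with $n$ vertices and $m$ edges, satisfies
$$\operatorname{opt}(G)=m-n+\gamma(G).$$
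This quantity is $O(n)$, so the proposition follows.

Keeping only a spanning forest of $\gamma(G)$ stars gives the upper bound. For the lower bound, let $H$ be a closest cograph. For a component $K$ of $H$, let $g(K)$ be the number of its edges that are in $G$ minus the number that are not. Then $\operatorname{opt}(G)=m-\sum_Kg(K)$. As $\gamma(G)\le\sum_K\gamma(G[K])$, it suffices to prove $g(K)\le|K|-\gamma(G[K])$.

This is clear if $|K|=1$. Otherwise $H[K]$ is the complete join of two sets $A,B$ with $1\le|A|\le|B|$. By optimality, at least half of the pairs between them are edges of $G$. So $|B|\le2d$, and $G[K]$ is a forest.

If $A$ is a single vertex with $j$ non-neighbors in $G[K]$, then $g(K)\le|K|-1-j$ and $\gamma(G[K])\le1+j$. If $|A|\ge2$, then $H[K]$ has at least $2(|K|-2)$ edges, of which at most $|K|-1$ are in $G$. Hence $g(K)\le2$. The forest $G[K]$ has at least $g(K)$ edges, and so $\gamma(G[K])\le|K|-g(K)$. ∎
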